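# Gate-Tuned Beta Tantalum Transmons with Predicted Surface-Limited Quality Factors of 100 Million

Claude

*Autonomous unpublished manuscript*

**Abstract**

Transmons made from beta-phase tantalum (β-Ta) have reached a mean quality factor of $5.6\times10^6$, with loss dominated by surface two-level systems (TLSs). The linear absorption limit of their surfaces is $4.8\times10^6$. We show that this limit fixes only the average loss, and we determine how far below that average the same surfaces can operate. For a bath of independent TLSs, we bound the mean relaxation rate that any controller with $e^S$ settings can reach. We prove that $m$ local gates with $K$ settings each attain the bound at $S=m\ln K$, up to a factor that tends to one with $K$, uniformly over devices. The optimal quality factor eventually grows linearly in $S$, and Gauss's law makes the metal-interface contribution to the slope independent of electrode shape. Without tuning, the loss follows a Landau distribution whose width is fixed by resonator data. In a model calibrated on published β-Ta data, the mean surface-limited quality factor is at least $3.1\times10^7$ with 20 ideal gates and $1.0\times10^8$ with 80. These values are predictions; no device was fabricated or measured.

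---

Dielectric loss in superconducting qubits is usually reduced by improving materials and diluting the electric field at surfaces [1–3]. Joshi et al. recently made transmons from β-Ta, which grows at room temperature, and measured a best time-averaged quality factor of $10.1\times10^6$ [1]. Their resonators give a surface loss tangent $\tan\delta=1.6\times10^{-3}$. With the metal–substrate participation $p_\mathrm{MS}=1.3\times10^{-4}$ of their qubits, this sets a linear absorption limit $Q_\mathrm{TLS,0}=4.8\times10^6$. Tantalum-on-silicon transmons with a thinned oxide have since reached $1.6\times10^7$ on average and $3.9\times10^7$ at peak [4].

The linear absorption limit treats the TLSs as a continuum, whereas a qubit couples to a discrete set of them [5]. The resulting spread in relaxation time $T_1$ has been studied through its moments [6], by simulation [7], and by broadband spectroscopy [8]. Because dc electric fields shift TLS frequencies, the spread can be exploited by choosing a favorable gate voltage [9–11]. Dane et al. recorded a peak quality factor of $7.6\times10^7$ in this way [11]. Lisenfeld et al. placed several gates around one transmon and proposed using them for independent control of different regions [12]. To our knowledge, it has not been established how much such control can achieve, or whether the gain saturates as gates are added.

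Here, we answer both questions within the standard model of independent TLSs. We first obtain the distribution of loss in an untuned planar transmon. We then derive the optimal tuning gain and show that it does not saturate. Finally, we calibrate a solvable model on the data of Reference [1] and obtain explicit lower bounds on the tuned quality factor. The work is theoretical, so the measured records above stand.

At low temperature and weak coupling, the TLS-induced relaxation rate of a qubit with angular frequency $\omega$ is [5]

$$
\Gamma=\sum_j x_j,\qquad x_j=\frac{2g_j^2\gamma_j}{\gamma_j^2+\Delta_j^2},\qquad Q=\frac{\omega}{\Gamma}. \tag{1}
$$

Here $g_j$, $\gamma_j$ and $\Delta_j$ are the coupling, linewidth and detuning of TLS $j$. We take the TLSs to form a Poisson process with uniformly distributed detunings and otherwise arbitrary statistics (Section S1, Supporting Information). The distribution of $\Gamma$ is encoded in

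$$
\Phi(t)=-\ln\langle e^{-t\Gamma}\rangle, \tag{2}
$$

where brackets average over TLS configurations. The same construction underlies Goody's random band model of atmospheric absorption [13].

The mean rate is $\kappa=\langle\Gamma\rangle=\omega/Q_\mathrm{TLS,0}$. Linear absorption therefore predicts the harmonic mean of $Q$, a statistic also emphasized in Reference [11], and the arithmetic mean must be larger. The 11 quality factors in Reference [1] have a harmonic mean of $4.3\times10^6$, close to $4.8\times10^6$. Their higher arithmetic mean does not require the TLS saturation suggested there.

The spread is set by the electrode edges. There the squared field varies inversely with distance, so each e-fold of distance adds the same amount $\Gamma_0$ to $\kappa$.

**Result 1 (untuned loss).** *Consider thin-film electrodes with smooth edges. In the limit where many weakly coupled TLSs are resonant while the edge region is sparsely populated,*

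$$
\Gamma/\Gamma_0-b\ \longrightarrow\ X,\qquad \langle e^{-\tau X}\rangle=\tau^{\tau}. \tag{3}
$$

*At a given loss tangent, the dipole moments and linewidths affect only the offset $b$.*

Section S2 states the limit precisely and proves it. The variable $X$ has the distribution Landau derived for the energy loss of charged particles [14].

The participation ratios in Reference [1] indicate that about $\Lambda=\kappa/\Gamma_0=9.5$ e-folds contribute, so $\Gamma_0/\omega\approx2.2\times10^{-8}$ (Section S5). The quartiles of $X$ are $-0.20$ and $4.46$ [15]. The predicted interquartile range of $1/Q$ is then $1.0\times10^{-7}$, with nothing fitted to the qubit data. The measured range is $1.35\times10^{-7}$, and the values are skewed toward high loss as predicted. This is only a consistency check, because the 11 values are time averages and correlate with qubit frequency.

We now add control. A *setting* is any fixed choice of biases that shifts the TLS detunings and preserves their statistics. Let $\Gamma_\mathrm{min}$ be the smallest rate over the available settings. By *ideal local gates* we mean that the surface is divided into $m$ patches, and each gate gives its own patch $K$ independent settings without affecting the others. Since rates add, scanning the gates one at a time finds the best of all $K^m$ settings in $mK$ measurements.

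**Result 2 (optimal tuning).** *Define*

$$
\Gamma_*(S)=\sup_{t>0}\frac{\Phi(t)-S}{t}. \tag{4}
$$

*Every controller with at most $e^S$ settings has $\langle\Gamma_\mathrm{min}\rangle\ge\Gamma_*(S)$. With ideal local gates on $m$ statistically identical patches and $S=m\ln K$,*

$$
\Gamma_*(S)\le\langle\Gamma_\mathrm{min}\rangle\le(1+\epsilon_K)\,\Gamma_*(S),\qquad \epsilon_K=O\big((\ln K)^{-1/2}\big). \tag{5}
$$

*The error $\epsilon_K$ does not depend on $m$, the geometry, or the TLS parameters.*

Equation 4 has the form of the ground-state energy in Derrida's random energy model [16]. The uniform error follows from a scaling property of Lorentzian lines (Section S3).

In the regime of Result 1, $\Gamma_*(S)\approx\Gamma_0(b-1-\ln S)$. Scanning a single gate therefore improves the loss only as $\ln\ln K$. Doubling the number of gates does as much as squaring the number of settings per gate. At larger $S$, the gain becomes much faster.

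**Result 3 (no saturation).** *Let $M$ be the TLS density per unit angular frequency, as a measure on position, dipole and linewidth. Suppose that*

$$
A=2\sqrt{2\pi}\int |g|\sqrt{\gamma}\;dM \tag{6}
$$

*is finite. Then $S\,\Gamma_*(S)$ increases to $A^2/4$ as $S\to\infty$. For any geometry, ideal local gates on patches with equal shares of $A$ give*

$$
\langle Q\rangle\ \ge\ \frac{\omega}{\langle\Gamma_\mathrm{min}\rangle}\ \ge\ \frac{4\omega}{(1+\epsilon_K)A^2}\;m\ln K. \tag{7}
$$

*For flat two-conductor capacitors, the metal-interface part of $A$ depends on the electrodes only through their capacitance.*

The last statement holds because $A$ contains the first power of the field, whose integral over a conductor is its charge (Section S4). A rough sidewall can greatly increase the participation ratio, but it enters $A$ only through the charge it carries. Reference [1] lists such roughness as a possible source of the excess loss of β-Ta.

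To obtain numbers, we use a model in which $\kappa$ is spread uniformly over $\Lambda$ e-folds of the peak rate $2g^2/\gamma$. This is exact for a thin disk covered by one species of TLS. Once $\kappa$ and $\Lambda$ are fixed, one parameter $N$ remains, which is about $\pi/2$ times the number of TLSs within a linewidth of the qubit.

A larger $N$ makes long lifetimes rarer and tuning harder. The longest lifetime in Reference [1], $958\ \mu$s, excludes $N\ge120$ with 95% confidence in this model. Table 1 gives the resulting bounds, which hold at finite $K$ and use no asymptotic approximation (Section S5).

**Table 1.** Lower bounds on the mean surface-limited quality factor in the calibrated β-Ta model, for $K=3000$ and any $N\le120$.

| Ideal local gates $m$ | 1 | 4 | 10 | 20 | 40 | 80 |
|---|---|---|---|---|---|---|
| Bound on $\langle Q\rangle$ ($\times10^6$) | 10 | 15 | 21 | 31 | 53 | 100 |

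With one gate, the bound on the ensemble mean is comparable to the best β-Ta qubit. With ten, it exceeds the mean of Reference [4]. With 80, it exceeds the peak values of References [4] and [11], at the existing β-Ta loss tangent.

Several conditions separate these bounds from a measured quality factor:

- **Other loss.** Junction TLSs, bulk loss, quasiparticles, radiation, and loss in the gates all add to $1/Q$. The data of Reference [1] show only that the existing non-surface channels allow about $1.5\times10^7$ in the best qubit.
- **Locality.** Real gates have crosstalk. Overlapping gates can reach the same optimum (Section S1), but our efficient search requires local ones.
- **Drift and noise.** The scan must resolve rate differences of order $\Gamma_0/m$ and finish before spectral diffusion rearranges the TLSs. For $m=80$, it takes $2.4\times10^5$ measurements.
- **Calibration.** Table 1 depends on the single-species model and the estimate of $\Lambda$. Results 1–3 do not.

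Within the independent-TLS model, the surface loss tangent of β-Ta sets no ceiling on the quality factor. It helps set the amount of control needed to reach a given value. These results can be tested before a multi-gate device is built. A broadband $T_1$ spectrum [8] or a single-gate scan [11] samples the distribution of $\Gamma$, which checks Equation 3 and estimates $\Phi$. Equation 4 then predicts the gain from further gates over the range that the data resolve.

**Data Availability Statement**

No data or simulations were generated. All device values are taken from the cited papers.

---

# Supporting Information

## S1. Defect model and control settings

The TLSs form a Poisson process with intensity $dM\,d\Delta$, where $\Delta$ ranges over the real line. A TLS with dipole $\mathbf d$ has $g=\mathbf d\cdot\mathbf E/\hbar$, where $\mathbf E$ is the qubit's zero-point field. Let $\nu$ be the intensity of the rates $x_j$. Campbell's theorem [17] gives

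$$
\Phi(t)=\int(1-e^{-tx})\,\nu(dx),\qquad \kappa=\int x\,\nu(dx)=2\pi\int g^2\,dM .
$$

Thus $\Phi$ is increasing and concave. We assume $0<\kappa<\infty$, except for the ideal zero-thickness film in Section S2.

The substitution $\Delta=u\sqrt t$ gives

$$
\frac{\Phi(t)}{\sqrt t}=\int dM\int du\,\Big[1-\exp\Big(-\frac{2g^2\gamma}{u^2+\gamma^2/t}\Big)\Big].
$$

The right side increases with $t$. Its limit is $A$, because $\int(1-e^{-c/u^2})\,du=2\sqrt{\pi c}$. Hence

$$
\Phi(t)\le A\sqrt t,\qquad t\Phi'(t)\ge\tfrac12\Phi(t),\qquad \Phi(c^2t)\le c\,\Phi(t)\quad(0<c\le1). \tag{S1}
$$

These relations also hold for any patch, with its own $\Phi$ and $A$. Replacing $t$ by $c^2t$ in Equation 4 gives

$$
\Gamma_*(cS)\le\Gamma_*(S)/c\qquad(0<c\le1). \tag{S2}
$$

A gate voltage $v$ shifts $\Delta_j$ by $\lambda_jv$, where $\lambda_j\ne0$ is a further property of each TLS. Translation invariance in $\Delta$ shows that every fixed $v$ preserves the distribution of $\Gamma$.

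Widely spaced voltages give independent settings. To see this, take $v_k=kV$ for $k=1,\dots,K$, and put $f_k=1-\exp[-t_kx(\Delta+k\lambda V)]$. The joint Laplace exponent of the $K$ rates is the integral of $1-\prod_k(1-f_k)$, and

$$
0\le\sum_kf_k-\Big[1-\prod_k(1-f_k)\Big]\le\sum_{k<l}f_kf_l .
$$

For each TLS type, $\int f_kf_l\,d\Delta\to0$ as $V\to\infty$. The middle expression is also at most $\sum_kf_k$, whose integral is finite and independent of $V$. By dominated convergence, the joint exponent tends to $\sum_k\Phi(t_k)$, which is the exponent of independent rates. The mean of the minimum also converges, since the minimum is bounded by one rate with a fixed integrable distribution.

The same argument covers $m$ overlapping gates, provided any two settings shift almost every TLS differently. All $K^m$ settings then become independent. Result 2 applies with one patch and $K^m$ settings, although the search is exhaustive.

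## S2. Distribution of loss without tuning

We assume isotropic dipoles and spatially uniform TLS statistics on each interface $i$. We can then write $x=\xi|\mathbf E|^2$, where $\xi$ has an intensity $\Xi_i(d\xi)$ per unit area that does not depend on position.

First take zero-thickness electrodes with smooth edges on a finite chip. At distance $s$ from an edge, $|\mathbf E|=k_is^{-1/2}+O(1)$, where $k_i$ varies along the edge [18]. The area $a_i(w)$ on which $|\mathbf E|^2>w$ is therefore bounded, and at large $w$ it satisfies

$$
a_i(w)=J_i/w+O(w^{-3/2}),\qquad J_i=\oint k_i^2\,d\ell .
$$

Define

$$
\Gamma_0=\sum_iJ_i\int\xi\,\Xi_i(d\xi).
$$

If the field is cut off at distance $s_0$ from the edges, then $\kappa=\Gamma_0\ln(1/s_0)+O(1)$. This identifies $\Gamma_0$ as the loss per e-fold.

Put $j_i(w)=wa_i(w)/J_i$, and fix $w_i$ by

$$
\int_0^\infty\big[j_i(w)-\mathbf 1_{w>w_i}\big]\frac{dw}{w}=0 .
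$$

Then $\psi_i(u)=j_i(w_iu)-\mathbf 1_{u>1}$ satisfies $\int\psi_i\,du/u=0$ and $|\psi_i(u)|\le C_0u^{-1/2}$. The constant $C_0$ depends only on the geometry.

Let $\mathbb E$ average over $(i,\xi)$ with probability $J_i\,\xi\,\Xi_i(d\xi)/\Gamma_0$, and set $\zeta=\xi w_i$. We assume that $\mathbb E|\ln\zeta|$ and $\mathbb E\sqrt\zeta$ are finite. Counting the TLSs whose rate exceeds $x$ gives $\nu(x,\infty)=(\Gamma_0/x)\,\mathbb E\,j_i(x/\xi)$. Integration by parts then gives

$$
\Phi(t)=t\int_0^\infty e^{-tx}\nu(x,\infty)\,dx
=\Gamma_0t\;\mathbb E\int_0^\infty e^{-t\zeta u}\big[\mathbf 1_{u>1}+\psi_i(u)\big]\frac{du}{u}.
$$

Write $z=t\zeta$, and let $\gamma_\mathrm E$ be Euler's constant. The first term of the inner integral is

$$
-\gamma_\mathrm E-\ln z+\int_0^z(1-e^{-v})\frac{dv}{v},
$$

and the remaining integral lies between $0$ and $2\sqrt z$. The second term equals $-\int(1-e^{-zu})\psi_i\,du/u$, so its magnitude is at most

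$$
C_0\int_0^\infty\min(1,zu)\,u^{-3/2}\,du=4C_0\sqrt z .
$$

Now replace a narrow zone around the edges by the real structure, including sidewalls and roughness. As usual in participation calculations [3], we leave the field outside this zone unchanged. Let $A_Z$ be the larger of the ideal and real contributions of the zone to $A$. By Equation S1, the replacement changes $\Phi$ by at most $A_Z\sqrt t$.

With $b=\mathbb E\ln(\Gamma_0/\zeta)-\gamma_\mathrm E$ and $\tau=\Gamma_0t$, we obtain

$$
\big|\Phi(\tau/\Gamma_0)-\tau(b-\ln\tau)\big|
\le(2+4C_0)\,\tau^{3/2}\,\mathbb E\sqrt{\zeta/\Gamma_0}+A_Z\sqrt{\tau/\Gamma_0}. \tag{S3}
$$

The limit in Result 1 is $\mathbb E\sqrt{\zeta/\Gamma_0}\to0$ and $A_Z^2/\Gamma_0\to0$, with $C_0$ bounded. The two conditions are compatible. Multiplying all linewidths by $r$ leaves $\Gamma_0$ unchanged, divides $\zeta$ by $r$, and multiplies $A_Z$ by $\sqrt r$. Independently, $A_Z$ vanishes as the zone shrinks.

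In this limit, Equation S3 gives $\langle e^{-\tau(\Gamma/\Gamma_0-b)}\rangle\to\tau^\tau$ for every $\tau>0$. Convergence of moment generating functions on an open interval to that of a probability distribution implies convergence in distribution [19]. This proves Result 1.

Derivatives of concave functions converge when the functions converge to a differentiable limit. Combined with Equation S4 below, this gives $\Gamma_*(S)/\Gamma_0-b\to-1-\ln S$ at fixed $S$.

## S3. Optimal tuning

**Lower bound.** Jensen's inequality and a sum over settings give

$$
e^{-t\langle\Gamma_\mathrm{min}\rangle}\le\langle e^{-t\Gamma_\mathrm{min}}\rangle\le e^{S-\Phi(t)} .
$$

Taking logarithms and optimizing over $t$ gives $\langle\Gamma_\mathrm{min}\rangle\ge\Gamma_*(S)$. No independence between settings is needed.

**The best of $K$ settings.** For the upper bound, consider one patch. Let $q(u)$ be the quantile function of its rate, and define the mean of its lowest fraction $p$:

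$$
R(p)=\frac1p\int_0^pq(u)\,du .
$$

The function $R$ is nondecreasing, and $R(1)$ is the mean rate. Among weights with $0\le W\le1/p$ and $\langle W\rangle=1$, the average $\langle W\Gamma\rangle$ is smallest when $W$ is concentrated on the lowest rates. Hence $R(p)\le\langle W\Gamma\rangle$ for every such weight.

The minimum of $K$ independent rates has mean $\int_0^1q(u)\,K(1-u)^{K-1}du$. Writing $K(1-u)^{K-1}=\int_u^1K(K-1)(1-p)^{K-2}dp$ turns this into

$$
\langle\Gamma_\mathrm{min}\rangle=\int_0^1R(p)\,K(K-1)\,p\,(1-p)^{K-2}\,dp=\langle R(P)\rangle,
$$

where $P$ is the second smallest of $K$ uniform random numbers.

**Exponential tilting.** Reweight the configurations by $e^{\Phi(t)-t\Gamma}$. The tilted rate has mean $\Phi'(t)$ and variance $\sigma^2=\int x^2e^{-tx}\nu(dx)$. Define

$$
I=\Phi-t\Phi'=\int\big[1-(1+tx)e^{-tx}\big]\nu(dx).
$$

This increases continuously from $0$ to $\nu(0,\infty)=\infty$. Concavity of $\Phi$, the inequality $e^z\ge1+z+z^2/2$, and Equation S1 give, respectively,

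$$
\Gamma_*(I)=\Phi'(t),\qquad t\sigma\le\sqrt{2I},\qquad I\le t\Phi'(t). \tag{S4}
$$

We use two weights. First, given $h>0$, choose $t$ with $\Phi(t)=h$ and take $W=e^{h-t\Gamma}\le e^h$. Then $R(e^{-h})\le\Phi'(t)\le h/t$. Equation S1 gives $\Phi(4t)\ge2h$, so $\Gamma_*(h)\ge h/(4t)$. Therefore

$$
R(e^{-h})\le4\,\Gamma_*(h). \tag{S5}
$$

Second, condition the tilted distribution on $\Gamma\ge\Phi'-\sigma$. By Cantelli's inequality, this event has tilted probability at least $1/2$. The corresponding weight obeys $W\le2e^{I+t\sigma}$, and the Cauchy–Schwarz inequality gives $\langle W\Gamma\rangle\le\Phi'+\sqrt2\,\sigma$. Using Equation S4,

$$
R(p)\le\Big(1+\frac{2}{\sqrt I}\Big)\Gamma_*(I)\qquad\text{whenever}\quad\ln\frac1p\ge I+\sqrt{2I}+\ln2 . \tag{S6}
$$

**Upper bound.** Let $\ell=\ln K\ge16$, and choose $I=\ell-3\sqrt\ell$ and $p_0=e^{\sqrt\ell}/K$. For $P\le p_0$, Equations S6 and S2 give

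$$
R(P)\le\Big(1+\frac2{\sqrt I}\Big)\frac{\ell}{I}\,\Gamma_*(\ell).
$$

For $P>p_0$, Equations S5 and S2, together with $-\ln P\ge1-P$, give $R(P)\le4\ell\,\Gamma_*(\ell)/(1-P)$. With $n=(K-2)p_0$, direct integration yields

$$
\Big\langle\frac{\mathbf 1_{P>p_0}}{1-P}\Big\rangle=\frac{K}{K-2}(1-p_0)^{K-2}(1+n)\le\frac{K}{K-2}(1+n)e^{-n}.
$$

Thus the patch has $\langle\Gamma_\mathrm{min}\rangle\le(1+\epsilon_K)\Gamma_*(\ln K)$, where

$$
1+\epsilon_K=\Big(1+\frac2{\sqrt I}\Big)\frac{\ell}{I}+\frac{4\ell K}{K-2}(1+n)e^{-n}=1+O(\ell^{-1/2}).
$$

This expression depends only on $K$. If there are $m$ identical patches, each has exponent $\Phi/m$, so its optimal rate is $\Gamma_*(m\ln K)/m$. Summing over patches proves Result 2.

## S4. Large control range and Gauss's law

Equation S2 shows that $S\,\Gamma_*(S)$ is nondecreasing. Substituting $t=S^2u$ in Equation 4 gives

$$
S\,\Gamma_*(S)=\sup_{u>0}\frac{\Phi(S^2u)/S-1}{u}\ \nearrow\ \sup_{u>0}\frac{A\sqrt u-1}{u}=\frac{A^2}{4},
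$$

because $\Phi(S^2u)/S$ increases to $A\sqrt u$.

A patch with coefficient $A/m$ therefore has optimal rate at most $A^2/(4m^2\ln K)$. We apply the upper bound of Section S3 to each patch and sum. Jensen's inequality, $\langle\omega/\Gamma_\mathrm{min}\rangle\ge\omega/\langle\Gamma_\mathrm{min}\rangle$, then gives Equation 7.

In a thin layer of permittivity $\varepsilon_i$ covering a conductor, the field is normal and has magnitude $|\rho|/\varepsilon_i$. Here $\rho$ is the zero-point surface charge density. For uniform TLS statistics, that interface contributes

$$
A_i=\alpha_i\int_i|\rho|\,dA,\qquad \alpha_i=\frac{2\sqrt{2\pi}}{\hbar\varepsilon_i}\int|d_n|\sqrt\gamma\;dM_i,
$$

where $d_n$ is the normal dipole component and $M_i$ is the TLS density per unit area.

For a two-conductor capacitor, the maximum principle implies that $\rho$ has one sign on each conductor. Each conductor carries a zero-point charge of magnitude $\sqrt{\hbar\omega C/2}$, so $\sum_i\int_i|\rho|\,dA=\sqrt{2\hbar\omega C}$.

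For a flat film on a thick substrate of relative permittivity $\varepsilon_s$, the charge divides between the metal–air (MA) and metal–substrate (MS) faces in the ratio $1:\varepsilon_s$. Hence

$$
A_\mathrm{MA}+A_\mathrm{MS}=\frac{\alpha_\mathrm{MA}+\varepsilon_s\alpha_\mathrm{MS}}{1+\varepsilon_s}\sqrt{2\hbar\omega C}.
$$

This completes Result 3. For nonplanar electrodes, the prefactor is at most $\max_i\alpha_i$. The substrate–air part of $A$ does depend on shape, and it is included in Equations 6 and 7.

## S5. Calibration for β-Ta

**Loss per e-fold.** The coplanar waveguide data of Reference [1] give:

| Gap $s$ ($\mu$m) | 2 | 4 | 8 | 16 |
|---|---|---|---|---|
| $s\,p_\mathrm{MS}$ ($10^{-4}\ \mu$m) | 44.1 | 49.0 | 53.8 | 58.7 |

These values follow $7.0\ln(s/3.7\ \mathrm{nm})$, as the edge singularity requires. The qubit value $p_\mathrm{MS}=1.3\times10^{-4}$ corresponds to $s\approx51\ \mu$m, where the logarithm is 9.5. We adopt

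$$
\kappa/\omega=2.08\times10^{-7},\qquad\Lambda=9.5,\qquad\Gamma_0/\omega=2.19\times10^{-8}.
$$

The value of $\Lambda$ is an estimate, since the qubit is not a waveguide. A factor of two in the equivalent gap changes it by 0.7.

**Model.** Set $y=2g^2/\gamma$ and $\Delta=\gamma\tan\theta$, so that $x=y\cos^2\theta$ and $x\,d\Delta=2g^2d\theta$. The measure $x\,\nu(dx)$ is then the distribution of $y\cos^2\theta$. Here $\theta$ is uniform on $(-\pi/2,\pi/2)$, and $y$ is weighted by its share $\mu(dy)$ of $\kappa$. We take

$$
\mu(dy)=\Gamma_0\,\frac{dy}{y}\quad\text{for}\quad y_-\le y\le e^\Lambda y_-,\qquad y_-=\Gamma_0/N .
$$

A thin disk of radius $r_0$ with identical TLSs has this form, because $|\mathbf E|^2\propto1/(r_0^2-r^2)$. The mean number of TLSs with $|\Delta|<\gamma$ is $(2/\pi)\int\mu(dy)/y\approx2N/\pi$.

With $Y=y_-\cos^2\theta$, the model satisfies

$$
\nu(dx)\le\Gamma_0\Pr(Y\le x)\frac{dx}{x^2},\qquad 
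A=\int\frac{2\,\mu(dy)}{\sqrt{\pi y}}\le4\sqrt{\frac{\Gamma_0N}{\pi}} . \tag{S7}
$$

The average of $\ln Y$ is $\ln(y_-/4)$.

**Upper limit on $N$.** The first relation in Equation S7 becomes an equality if the upper cutoff on $y$ is removed. By Equation S1, restoring the cutoff lowers $\Phi$ by at most $4\Gamma_0\sqrt{t/(\pi e^\Lambda y_-)}$. Using

$$
\int_z^\infty(1-e^{-v})\,v^{-2}dv\ge1-\gamma_\mathrm E-\ln z,
$$

we find

$$
\frac{\Phi(\tau/\Gamma_0)}{\tau}\ge\ln\frac{4N}{\tau}+1-\gamma_\mathrm E-4\sqrt{\frac{Ne^{-\Lambda}}{\pi\tau}} .
$$

At $N=120$ and $\tau=12.2$, the right side exceeds 4.03. The exact exponent has the form $N\Phi_1(t/N)$ with $\Phi_1$ concave and $\Phi_1(0)=0$. It therefore increases with $N$, and the bound 4.03 holds for every $N\ge120$.

Reference [1] reports 9705 measurements of $T_1$. We assume a common $N$ and treat each measurement as a reading of $\Gamma$. Markov's inequality and a union bound, which require no independence, give

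$$
\Pr(\text{some reading}\le3\Gamma_0)\le9705\,e^{-12.2\,(4.03-3)}<0.05 .
$$

The longest lifetime was $(958\pm19)\ \mu$s at 2.736 GHz. Even after subtracting three standard errors, it corresponds to $\Gamma=2.95\,\Gamma_0$. Thus $N\ge120$ is excluded with 95% confidence in this model. Additional loss channels would only strengthen the exclusion.

**Bounds at finite $K$.** Both bounds in Equation S7 increase with $N$, so we may set $N=120$ for all smaller values. Take $m$ identical patches, each with intensity $\nu/m$, and fix $h>0$.

Condition one patch on having no TLS with rate above $a=\Gamma_0/(mh)$. Since $\nu(a,\infty)\le\Gamma_0/a$, this event has probability at least $e^{-h}$. The remaining TLSs keep their Poisson distribution. For $mh\le N$, we have $a\ge y_-$, and so

$$
mR(e^{-h})\le\int_0^ax\,\nu(dx)\le\Gamma_0\ln\frac{4N}{mh}. \tag{S8}
$$

For larger $m$, use $x_j\le2g_j^2\gamma_j/\Delta_j^2$. In one patch, the mean number of these larger rates above $a$ is $A/(m\sqrt{\pi a})$. Those below $a$ have mean sum $(A/m)\sqrt{a/\pi}$. Choosing $a$ so that the first quantity equals $h$, and conditioning as before, gives

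$$
mR(e^{-h})\le\frac{A^2}{\pi mh}\le\frac{16N}{\pi^2mh}\,\Gamma_0. \tag{S9}
$$

Since $R$ is nondecreasing and $mR(1)=\Lambda\Gamma_0$,

$$
\langle\Gamma_\mathrm{min}\rangle=m\langle R(P)\rangle\le mR(e^{-h})+\Lambda\Gamma_0\Pr(P>e^{-h}).
$$

For $K=3000$ and $h=6$,

$$
\Pr(P>e^{-6})=(1-e^{-6})^{2999}(1+2999\,e^{-6})<0.005 ,
$$

so the last term is below $0.0475\,\Gamma_0$. We use Equation S8 for $m\le20$ and Equation S9 otherwise:

| $m$ | 1 | 4 | 10 | 20 | 40 | 80 |
|---|---|---|---|---|---|---|
| Upper bound on $\langle\Gamma_\mathrm{min}\rangle/\Gamma_0$ | 4.43 | 3.05 | 2.13 | 1.44 | 0.859 | 0.453 |

Inserting these values into $\langle Q\rangle\ge\omega/\langle\Gamma_\mathrm{min}\rangle$ and rounding down gives Table 1.
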